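\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thmA}{Theorem (I)}
\newtheorem*{thmB}{Theorem (II)}
\newtheorem*{thmC}{Theorem (III)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}^2}
\newcommand{\dtau}{\frac{d\tau}{\tau}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diverg}{div}

\title[Planar wings and curvature energy]{Planar wings and the curvature energy\\ of translating surfaces of finite entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

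\begin{document}

\begin{abstract}
We prove that a complete connected immersed translating surface of finite entropy in $\R^N$ is either a vertical plane, or its energy $\int|\vec H|^2$ grows exactly linearly in parabolic cylinders. It follows that translators with planar wings are flat. Gama, Mart\'in and M{\o}ller proved this for embedded, collapsed surfaces of finite genus in $\R^3$; we need none of these four assumptions.

The main tool is a \L{}ojasiewicz inequality at conical blow-downs of arbitrary multiplicity. It also shows that a translator with a planar blow-down is collapsed. This gives the classification of embedded finite-genus translators in $\R^3$ of entropy less than three, with no slab assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write the points of $\R^N=\R^{N-1}\times\R$ as $x=(y,z)$, and let $\ee$ be the unit vector in the $z$-direction, which we call vertical. An immersed surface $\Sigma^2$ without boundary is a \emph{translator} if
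\begin{equation}
\vec H=\ee^\perp ,
\end{equation}
that is, if $\Sigma+t\ee$ is a mean curvature flow. Its entropy is
\[
\lambda(\Sigma)=\sup_{x_0\in\R^N,\ \tau>0}\ \frac1{4\pi\tau}\int_\Sigma e^{-|x-x_0|^2/4\tau},
\]
and the same formula defines the entropy of a Radon measure. We call $\Sigma$ \emph{collapsed} if it stays within bounded distance of a vertical $2$-plane.

Several theorems say that a translator which is planar at infinity is a plane. Neves and Tian \cite{NT} proved one for Lagrangian translators. Building on Khan \cite{Khan}, Lynch and Tinaglia \cite{LT} treated ends asymptotic to vertical planes, and hence embedded translators of finite total curvature in $\R^3$. Han, Li, Sun and Zhou \cite{HLSZ} showed that a complete translating surface in $\R^4$ with quadratic area growth, finite genus and $\int|\vec H|^2<\infty$ is a plane. These conditions amount to finite total curvature, and Y.~Han \cite{Han} has settled that case in all dimensions and codimensions. Miura and Rupp \cite{MR} obtain rigidity from a calibration condition on the ends.

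Gama, Mart\'in and M{\o}ller \cite{GMM1,GMM2} studied embedded collapsed translators in $\R^3$ of finite genus and finite entropy. Outside a vertical cylinder, such a surface splits into \emph{wings}, each of planar or of grim reaper type. The main theorem of \cite{GMM3} states that a connected one with only planar wings is a vertical plane. Our first result keeps only the entropy assumption.

\begin{thmA}
Let $\Sigma^2$ be a complete, connected, immersed translator in $\R^N$ with finite entropy. Then $\Sigma$ is a vertical plane if either of the following holds.
\begin{enumerate}
\item[(a)] For some $t_j\to+\infty$, the surfaces $\Sigma+t_j\ee$ converge as measures to a limit of entropy $\lambda(\Sigma)$.
\item[(b)] $\Sigma$ is the disjoint union of a set contained in a vertical cylinder and finitely many normal graphs of functions $u_i$ over half-planes bounded by vertical lines, and $|u_i|=o(|y|+|z|^{1/2})$ at infinity.
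\end{enumerate}
\end{thmA}

\begin{rem}
In the class of \cite{GMM3}, having only planar wings implies both (a) and (b). Indeed, with $\omega_P$ planar and $\omega_G$ grim reaper wings one has $\lambda=\frac12\omega_P+\omega_G$, the limit as $t\to+\infty$ consists of $\frac12\omega_P$ planes, and planar wings are bounded graphs over half-planes \cite{GMM1}. Outside that class we use (a) or (b) in place of the definition of planar wings by slice curves. Condition (a) allows infinite topology anywhere. In (b) the half-planes need not be parallel, and nothing is assumed about derivatives or about the surface inside the cylinder. As noted in \cite{GMM3}, the translating helicoids of \cite{HMW}, which have infinitely many planar wings, show the need for an entropy bound.
\end{rem}

Theorem (I) follows from a gap theorem for the energy
\[
E(R)=\int_{\Sigma\cap P_R}|\vec H|^2,\qquad P_R=\{|y|\le R,\ |z|\le R^2\}.
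\]

\begin{thmB}
Let $\Sigma^2$ be a complete, connected, immersed translator in $\R^N$ with finite entropy. If $\Sigma$ is not a vertical plane, then
\[
0<\liminf_{R\to\infty}\frac{E(R)}{R}\le\limsup_{R\to\infty}\frac{E(R)}R<\infty .
\]
If $\Sigma$ is also collapsed, the lower limit is at least $4$, which is the value for the grim reaper cylinder.
\end{thmB}

In particular, finite entropy and $\int|\vec H|^2<\infty$ force a plane. This removes the genus hypothesis from \cite{HLSZ}, in every codimension. Moreover, finiteness of the energy can be weakened to $E(R_j)=o(R_j)$ along one sequence, and the upper bound shows that this is optimal.

A \emph{blow-down} of $\Sigma$ is a subsequential limit of $\tau^{-1/2}(\Sigma-\tau\ee)$ as $\tau\to\infty$. X.-J.~Wang \cite{Wang} showed that a convex translator with a planar blow-down lies in a slab. For surfaces we remove the convexity.

\begin{thmC}
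Let $\Sigma^2$ be a complete, connected, immersed translator in $\R^N$ with finite entropy.
\begin{enumerate}
\item[(1)] If some blow-down is a plane, of any multiplicity, then $\Sigma$ is collapsed.
\item[(2)] If $N=3$ and $\Sigma$ is embedded, of finite genus, with $\lambda(\Sigma)<3$, then $\Sigma$ is a vertical plane, the bowl soliton, a possibly tilted grim reaper cylinder, or a $\Delta$-wing.
\end{enumerate}
\end{thmC}

Part (2) extends, and uses, the classification of the collapsed case in \cite[Theorem (III)]{GMM3}. Part (1) also settles a conjecture from \cite{GMM1} on translating graphs (Corollary \ref{cor:graphs}). For the asymptotics of embedded ancient curve shortening flows of finite entropy, see \cite{CSSZ}.

The proofs in \cite{LT,Han,GMM3} integrate the identity $\Delta z=|\vec H|^2$ and estimate the boundary flux by writing the ends as graphs. Without a genus bound there are no curvature estimates to supply such graphs. We work instead with the first variation formula and with the integer $n(s,z)$, the number of points of $\Sigma$ at height $z$ and distance $s$ from the axis.

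If $E(R_j)=o(R_j)$, then a blow-down is a cone. We prove a \L{}ojasiewicz inequality at this cone, which gives polynomial decay in the region $z\gtrsim s^2$. The use of such inequalities follows \cite{CM}; ours is a local analogue, for higher density, of a case of Brendle's inequality \cite{Br}. We then carry the decay downwards with a truncated form of Ilmanen's monotonicity formula for expanders \cite{IlmL}; see also \cite{BW,DS}. The truncation error is controlled by an exponentially weighted estimate of Agmon--Davies type. The result is $E(R)\le CR^{-1/2}$, so $\vec H\equiv0$.

Section \ref{sec:prelim} collects the basic identities and compactness lemmas, and Section \ref{sec:count} estimates $n$. Sections \ref{sec:decay} and \ref{sec:growth} prove the decay estimate and the linear growth of $E$. Theorem (I) is proved in Section \ref{sec:wings}. Theorem (III) and the constant $4$ are obtained in Section \ref{sec:planar}.

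\section{Flux identities and blow-downs}\label{sec:prelim}

From now on $\Sigma$ is a complete immersed translator with $\lambda=\lambda(\Sigma)<\infty$. Then $\Area(\Sigma\cap B_r(p))\le C\lambda r^2$ for all balls, and since $|\vec H|\le1$ the immersion is proper. Constants $c,C>0$ may depend on $\Sigma$.

\subsection{The first variation}
Put $s=|y|$, $\partial_s=y/s$, and
\[
a=|\partial_s^\perp|^2,\qquad h=|\vec H|^2,\qquad b=\langle\partial_s^\perp,\vec H\rangle,\qquad w_\ell=a+\ell^2h .
\]
Then $b^2\le ah$ and $\diverg_\Sigma\partial_s=(a+h)/s$. Let $\xi(s,z)$ and $\phi(s,z)$ be Lipschitz, piecewise smooth and compactly supported, with $\xi(0,z)=0$. The first variation formula for the field $\xi\partial_s+\phi\ee$ reads
\begin{equation}\label{eq:FV}
\int_\Sigma\Big[\xi_s+\phi_z+\Big(\frac\xi s-\xi_s\Big)a+(\xi-\xi_z-\phi_s)\,b+\Big(\phi-\phi_z+\frac\xi s\Big)h\Big]=0 .
\end{equation}
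For $R\ge1$ and $r\le R^2$ we have
\begin{equation}\label{eq:apriori}
\Area\{s\le r,\ |z|\le R^2\}\le CrR^2,\qquad E(R)\le CR .
\end{equation}
The first bound follows by covering with balls. The second follows from \eqref{eq:FV} with $\xi=0$ and $\phi$ the square of a cutoff function for $P_R$. Both hold uniformly for all translates of $\Sigma$.

Let $\pi=(s,z):\Sigma\to[0,\infty)\times\R$ and $n(s,z)=\#\pi^{-1}(s,z)$. The Jacobian $J$ of $\pi$ satisfies $J^2=(1-a)(1-h)-b^2$. Hence
\begin{equation}\label{eq:J}
1-a-h\le J\le1-\tfrac12(a+h),\qquad\int_\Sigma g(s,z)\,J=\iint g\,n .
\end{equation}
For a planar set $\Omega$, we write $\iint_\Omega$ for the Lebesgue integral and $\int_\Omega$ for the integral over $\pi^{-1}(\Omega)\subset\Sigma$. Taking $\xi=0$ in \eqref{eq:FV} gives, for any constant $n_0$,
\begin{equation}\label{eq:energy}
\int_\Sigma\big[\phi_z(1-h-J)-\phi_sb+\phi h\big]=\iint\phi_z\,(n_0-n).
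\end{equation}
Here $1-h-J\ge\frac12(a-h)$ and $|1-h-J|\le a+h$. This is an unoriented relative of the calibration identities in \cite{MR}.

For $\ell\ge1$ we call $(s/\ell,z/\ell^2)$ the \emph{$\ell$-coordinates}. Let $\mu^\ell$ and $\omega^\ell$ be the images in these coordinates of the measures $\ell^{-3}dA$ and $\ell^{-3}w_\ell\,dA$. Apply \eqref{eq:FV} with $(\xi,\phi)=(\ell\zeta,0)$ and $(0,\ell^2\zeta)$, where $\zeta=\zeta(s/\ell,z/\ell^2)$, and use $\ell|b|\le w_\ell$. On any set where $s/\ell$ is bounded below we obtain measures $X,Y$ with
\begin{equation}\label{eq:div}
D\mu^\ell=\diverg X+Y,\qquad|X|+|Y|+|\mu^\ell-n\LL|\le C\omega^\ell .
\end{equation}

The next lemma is a form of Allard's strong constancy lemma \cite{All86}.

\begin{lem}\label{lem:const}
Let $\mu_j$ be nonnegative measures of bounded mass on a domain $U\subset\R^2$, and let $n_j$ be integer-valued functions. Suppose that $D\mu_j=\diverg X_j+Y_j$, that $|Y_j|(U)$ is bounded, and that $|X_j|(U)+|\mu_j-n_j\LL|(U)\to0$. Then a subsequence of $n_j$ converges in $L^1_{\rm loc}(U)$. If $|Y_j|(U)\to0$, the limit is a constant integer.
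\end{lem}

\begin{proof}
Mollify slightly, take a cutoff $\chi\ge0$, and invert the Laplacian in the equation for $\Delta(\chi\mu_j)$. This gives $\chi\mu_j=v_j+g_j$, where $v_j$ is a singular integral of $\chi X_j$ and $g_j$ is precompact in $L^1_{\rm loc}$. Now $v_j\to0$ in measure, by the weak $L^1$ estimate, and also in distributions. Since $v_j\ge-|g_j|$, the negative parts of $v_j$ tend to zero in $L^1_{\rm loc}$, and then so does $v_j$. The last assertion follows from $D\mu_j\to0$ in distributions.
\end{proof}

For $m\ge1$ put $Z^m_r(p)=\{|y-y(p)|<r,\ |z-z(p)|<mr\}$.

\begin{lem}\label{lem:cyl}
Let $m_j\to\infty$, $0<r_j\le m_j$, $p_j=(y_j,z_j)$, and suppose that the integral of $m_jh$ over $\Sigma\cap Z^{m_j}_{r_j}(p_j)$ is $o(r_j^2)$. After passing to a subsequence, there is a stationary integral $1$-varifold $\Gamma$ in $B_1\subset\R^{N-1}$, of mass at most $C\lambda$, such that
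\[
S_j^t:=r_j^{-1}(\Sigma-p_j)-m_jt\,\ee\ \to\ \Gamma\times\R
\]
as measures in $B_1\times\R$, for each $t\in(-1,1)$. Moreover,
\begin{equation}\label{eq:cyl}
\frac1{m_jr_j^2}\int_\Sigma g\Big(\frac{y-y_j}{r_j},\frac{z-z_j}{m_jr_j},T\Sigma\Big)\to\int_{-1}^1\!\int_\Gamma g(y,t,T\Gamma\oplus\R\ee)\,dt
\end{equation}
for every continuous $g$ with compact support in $\{|y|<1,\ |t|<1\}$.
\end{lem}

\begin{proof}
The mean curvature of $S^t_j$ is $r_j\ee^\perp$. For compact $K\subset B_1\times\R$, the hypothesis shows that $t\mapsto\int_{S_j^t\cap K}m_j^2h$ tends to zero in $L^1_{\rm loc}(-1,1)$. For $\zeta\in C^1$ supported in $K$, the first variation of $\zeta\ee$ gives
\[
\Big|\frac d{dt}\int_{S^t_j}\zeta\Big|\le C\int_{S_j^t\cap K}\big(m_j\sqrt h+m_j^2h\big).
\]
So along a subsequence the $S^t_j$ converge to a measure independent of $t$, and for almost every $t$ we have $m_j^2h\to0$ in $L^1_{\rm loc}(S_j^t)$. For such $t$, Allard's compactness theorem \cite{All72} shows that the limit is a stationary integral varifold. The convergence holds as varifolds, because an integral varifold is determined by its weight. The limit is tangent to $\ee$, hence a product $\Gamma\times\R$. Integration in $t$ gives \eqref{eq:cyl}.
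\end{proof}

\subsection{Blow-downs}\label{ss:blow}
Let $M_\tau=\tau^{-1/2}(\Sigma-\tau\ee)$ and $\rho=(4\pi)^{-1}e^{-|x|^2/4}$. On $M_\tau$ put
\[
\Phi=\vec H_{M_\tau}+\tfrac12x^\perp=\sqrt\tau\,\ee^\perp+\tfrac12x^\perp .
\]
We keep the notation $a=|\partial_s^\perp|^2$, $h=|\ee^\perp|^2$ on $M_\tau$. Huisken's formula \cite{Hu} says that
\begin{equation}\label{eq:Hu}
\tau\frac d{d\tau}\int_{M_\tau}g\rho=\int_{M_\tau}\big(g|\Phi|^2-\langle Dg,\Phi\rangle\big)\rho
\end{equation}
when $g$ and $Dg$ have polynomial growth. Thus $F(\tau)=\int_{M_\tau}\rho$ is nondecreasing, with $\tau F'=\int|\Phi|^2\rho$. Its limit is unchanged when $\Sigma$ is translated, so $F(\tau)\nearrow\lambda$. For vector fields $V$ we also have
\begin{equation}\label{eq:GFV}
\int_{M_\tau}\big(\diverg_{M_\tau}V-\tfrac12\langle x,V\rangle+\langle\Phi,V\rangle\big)\rho=0 .
\end{equation}

Let $\tau_j\to\infty$. By \eqref{eq:Hu}, along a subsequence the $M_{\theta\tau_j}$ converge as measures to a blow-down $M_\infty$ that does not depend on $\theta>0$. We may assume that $\int_{M_{\theta\tau_j}}|\Phi|^2\rho\to0$ for almost every $\theta$. For these $\theta$ the convergence holds as varifolds, by Allard's theorem. So $M_\infty$ is an integral varifold with $\vec H=-\frac12x^\perp$ and $\ee^\perp=0$. It is a cone exactly when $x^\perp=0$, that is, when $a=0$ almost everywhere on it.

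\section{Counting sheets}\label{sec:count}

Small necks between two sheets make $n$ drop. We need the resulting loss to be small compared with the tilt, and not merely bounded by it. Fix an integer $n_0\ge0$ and put
\[
\GG_\ell(\Omega)=\iint_\Omega|n-n_0|+\int_\Omega w_\ell .
\]
A \emph{box of size $\ell$} is a set $Q=\{|s-s_0|\le\ell,\ |z-z_0|\le\ell^2\}$. We write $kQ=\{|s-s_0|\le k\ell,\ |z-z_0|\le k\ell^2\}$.

\begin{prop}\label{prop:count}
For every $\eta>0$ there is $\eps>0$ with the following property. If $Q$ is a box of size $\ell\ge1/\eps$ with $s_0\ge4\ell$, and $\GG_\ell(3Q)\le\eps\ell^3$, then
\[
\iint_Q|n-n_0|\le\eta\int_{3Q}w_\ell .
\]
\end{prop}

\begin{proof}
Put $m=\eps^{1/4}\ell\ge\eps^{-3/4}$ and $Z_r=Z_r^m$.

\emph{Step 1. Given $\kappa,\eta'\in(0,1)$, for small $\eps$ we have}
\begin{equation}\label{eq:steep}
\int_{2Q}1_{\{a>\kappa\}}\le\eta'\int_{3Q}w_\ell .
\end{equation}
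Let $\kappa'\le\kappa/4$ be a small constant, fixed below. For $p\in\pi^{-1}(2Q)$ with $a(p)>\kappa$, define
\[
r_p=\sup\Big\{r\le m:\ \int_{\Sigma\cap Z_r(p)}w_\ell\ge\kappa'mr^2\Big\}.
\]
The tangent plane at $p$ meets $Z_r(p)$ in area at least $r^2\min(2m,h(p)^{-1/2})$. This quantity times $w_\ell(p)$ is at least $\frac12\kappa mr^2$, so $r_p>0$. Also $\kappa'mr_p^2\le\eps\ell^3=\eps^{1/4}m^3$, so $r_p\le m/10$ for small $\eps$. Therefore
\begin{equation}\label{eq:stop}
\int_{\Sigma\cap Z_{r_p}(p)}w_\ell\ge\kappa'mr_p^2,\qquad\int_{\Sigma\cap Z_{10r_p}(p)}w_\ell\le\kappa'm(10r_p)^2 .
\end{equation}
By Vitali's covering lemma, it suffices to show that $\{a>\kappa\}\cap Z_{5r_p}(p)$ has area at most $\eta'\kappa'mr_p^2$.

Suppose that this fails along a sequence $\eps\to0$. Since $m/\ell\to0$, \eqref{eq:stop} allows us to apply Lemma \ref{lem:cyl} with radius $10r_p$. On these cylinders $\partial_s$ subconverges uniformly to a constant vector $v_0$. The limit $\Gamma$, with unit tangent $\mathbf t$, satisfies $\int_\Gamma a\le\kappa'$, where now $a=1-\langle\mathbf t,v_0\rangle^2$.

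Almost every point of $\Gamma$ lies on a straight segment of multiplicity at least one \cite{AA}. Take such a segment in $B_{3/4}$, with direction $\mathbf t_0$, and a unit vector $v\perp v_0$ with $\langle\mathbf t_0,v\rangle\neq0$. Choose a smooth nondecreasing $g:\R\to[0,1]$ so that $g(\langle y,v\rangle)$ passes from $0$ to $1$ along the segment. Let $\chi\ge0$ be a cutoff in $B_1$ equal to $1$ on $B_{3/4}$. Stationarity for the field $\chi\,g(\langle y,v\rangle)\,v$ gives
\[
|\langle\mathbf t_0,v\rangle|\le\int_\Gamma\chi g'\langle\mathbf t,v\rangle^2\le C\int_\Gamma\sqrt a\le C\sqrt{\kappa'} .
\]
So for a suitable $\kappa'=\kappa'(\kappa,\lambda)$ we have $a<\kappa$ almost everywhere on $\Gamma\cap B_{3/4}$. By \eqref{eq:cyl} the area in question is $o(mr_p^2)$, a contradiction.

\emph{Step 2.} Work in $m$-coordinates, with $\mu=\mu^m$ and $\omega=\omega^m$. Let $D_r$ be the disc of radius $r\le1$ about a point $q\in Q$; it lies in $2Q$. Call $r$ \emph{good} if $|\mu(D_r)/\LL(D_r)-n_0|\le\frac14$. There is $\kappa_0\in(0,\frac14)$, depending only on $n_0$, such that
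\begin{equation}\label{eq:good}
r\text{ and }r/2\text{ good},\quad\omega(D_r)\le\kappa_0r^2\quad\Longrightarrow\quad r/4\text{ good}.
\end{equation}
Indeed, \eqref{eq:div} persists when $D_r$ is magnified to unit size, so this follows from Lemma \ref{lem:const} by contradiction.

Let $\kappa=\kappa_0/(8n_0+8)$, and let $\omega'$ be the image of $m^{-3}(1_{\{a>\kappa\}}+m^2h)\,dA$. Then $\omega\le\kappa\mu+\omega'$ and $\omega'\le\omega/\kappa$. For good $r$, the condition on $\omega$ in \eqref{eq:good} therefore follows from
\begin{equation}\label{eq:good2}
\omega'(D_r)\le\tfrac12\kappa_0r^2 .
\end{equation}
Since $\GG_\ell(3Q)\le\eps^{1/4}m^3$, for small $\eps$ the radii $1,\frac12,\frac14,\frac18$ are good and satisfy \eqref{eq:good2}.

If \eqref{eq:good2} holds for all dyadic $r$, then all of them are good. As $|\mu-n\LL|\le\omega$, it follows that $n(q)=n_0$ if $q$ is a Lebesgue point of $n$. Otherwise let $r_q\le\frac1{16}$ be the largest dyadic radius at which \eqref{eq:good2} fails. Then $8r_q$ is good, so the integral of $n+n_0$ over $D_{5r_q}$ is at most $Cr_q^2\le C\omega'(D_{r_q})$. Vitali's lemma and \eqref{eq:steep} give
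\[
\iint_Q|n-n_0|\le C\int_{2Q}\big(1_{\{a>\kappa\}}+m^2h\big)\le C(\eta'+\eps^{1/2})\int_{3Q}w_\ell .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:linear}
One may replace $s$ by a horizontal linear coordinate $x_1$, and $\partial_s$ by its gradient. Formulas \eqref{eq:FV} and \eqref{eq:J}--\eqref{eq:div} then hold without the terms $\xi/s$. Proposition \ref{prop:count} holds with the same proof and no condition on $s_0$. We call this the \emph{linear setting}.
\end{rem}

\section{Decay towards a conical blow-down}\label{sec:decay}

Define
\[
W(\tau)=\int_{M_\tau}\Big(|\Phi|^2+\frac{s^2a}{1+s^4}\Big)\rho,\qquad\overline W(T)=\int_T^{2T}W\,\dtau .
\]
For $\tau\ge1$ we have $\tau h\le C(|\Phi|^2+s^2a)$ on $M_\tau\cap\{|z|\le1\}$. Undoing the scaling and integrating in $\tau$ gives, for $t,A\ge1$,
\begin{equation}\label{eq:unscale}
t^{-1/2}\int_{\{s\le A\sqrt t,\ t\le z\le2t\}}\Big(h+\frac{s^2a}{t^2}\Big)\le Ce^{A^2}\int_t^{4t}W\,\dtau .
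\end{equation}

\begin{thm}\label{thm:decay}
Suppose that some blow-down of $\Sigma$ is a cone. Then the blow-down is unique, $n_0:=2\lambda$ is an integer, and
\begin{equation}\label{eq:decay}
\int_1^\infty\tau^\alpha\,W(\tau)\,\dtau<\infty\qquad\text{for every }\alpha\in(0,1).
\end{equation}
In $\ell$-coordinates, $n\to n_0$ in $L^1_{\rm loc}(\{s>0,z>0\})$ as $\ell\to\infty$.
\end{thm}

The proof uses one radial vector field, given by the next lemma. The function $D$ below multiplies $n$ in our estimate. It has to vanish near $0$ and near $\infty$, where Proposition \ref{prop:count} gives no information.

\begin{lem}\label{lem:f}
For each $\gamma>1$ there is a bounded, Lipschitz, piecewise smooth $f:[0,\infty)\to\R$ with $f(0)=0$ such that $D:=1+f'-\frac12sf$ is nonnegative with compact support in $(0,\infty)$, and
\[
B:=\frac D2+\frac fs-f'-\frac{f^2}{4\gamma}\ \ge\ \frac{c\,s^2}{1+s^4} .
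\]
\end{lem}

\begin{proof}
Writing $f=-s+s^2p$, we have
\[
\frac D{s^2}=p'+\frac{2p}s+\frac{1-sp}2,\qquad\frac{2B}{s^2}=-p'+\frac{1-sp}2-\frac{(1-sp)^2}{2\gamma}.
\]
We build $f$ from five pieces.

On a short interval $[0,s_1]$ let $f=-e^{s^2/4}\int_0^se^{-v^2/4}dv$. Then $D=0$ and $p=-s/6+O(s^3)$, so $B\ge cs^2$.

Next continue $p$ linearly with slope $k=\frac14(1-\gamma^{-1})$ until it is slightly positive. This happens at $s=O(s_1)$. On this piece $2p/s\ge-\frac13-o(1)$ and $2B/s^2=k+o(1)$ as $s_1\to0$. So $D,B>0$ if $s_1$ is small.

Then let $p$ be a constant multiple of $s^{-1/2}$ until $sp$ is slightly larger than $1$. The two formulas show that $D,B>0$ here, and at the end $f$ is small and positive.

Keep $f$ constant until it meets $f_\infty=e^{s^2/4}\int_s^\infty e^{-v^2/4}dv$, and let $f=f_\infty$ from then on. The function $f_\infty$ has $D=0$, and satisfies $f_\infty<2/s$ and $sf_\infty\to2$. So on the last two pieces $D\ge0$, $f'\le0$ and $B\ge f/2s\ge c/s^2$.
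\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
\emph{Step 1.} By Section \ref{ss:blow}, each sequence $T_j\to\infty$ has a subsequence along which $\overline W(\theta T_j)\to\log2\int_{M_\infty}\frac{s^2a}{1+s^4}\rho$ for every $\theta>0$. Hence
\begin{equation}\label{eq:slow}
\lim_{T\to\infty}\big(\overline W(2T)-\overline W(T)\big)=0,\qquad\liminf_{T\to\infty}\overline W(T)=0 .
\end{equation}
Suppose that $\overline W(T_j)\to0$, and use $\ell$-coordinates with $\ell=\sqrt{T_j}$. By \eqref{eq:unscale} and \eqref{eq:slow}, $\omega^\ell\to0$ locally in the quadrant $\{s>0,z>0\}$. By Lemma \ref{lem:const}, $n$ subconverges there in $L^1_{\rm loc}$ to an integer $n'$. Fubini's theorem and the area bounds give
\[
\lambda=\lim_{j\to\infty}\int_1^2F(\theta T_j)\,d\theta=n'\int_1^2\!\!\int_0^\infty\frac{e^{-s^2/4z}}{\sqrt{4\pi z}}\,ds\,dz=\frac{n'}2 .
\]
So $n'=n_0$.

\emph{Step 2.} Fix $\alpha<1$ and $\gamma\in(1,1/\alpha)$. Use \eqref{eq:GFV} with $V=f(s)\partial_s$, together with $\langle\Phi,V\rangle\ge-\gamma|\Phi|^2-f^2a/4\gamma$. This gives
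\[
F+\gamma\tau F'\ge\int_{M_\tau}\Big[D\Big(1-\frac a2\Big)+Ba+\frac fs\,h\Big]\rho\ge\int_{M_\tau}(DJ+Ba-Ch)\rho .
\]
Since $(D-1)e^{-s^2/4}=(fe^{-s^2/4})'$, we have $\iint D\rho=\frac12$. By \eqref{eq:J}, $\int DJ\rho\ge\lambda-\mathcal N(\tau)$, where
\[
\mathcal N(\tau)=\frac1{4\pi\tau}\iint|n-n_0|\,D(s/\sqrt\tau)\,e^{-(s^2+(z-\tau)^2)/4\tau}.
\]
Also $\int h\rho\le C\tau^{-1}(1+\tau F')$. For large $\tau$ we obtain the \L{}ojasiewicz inequality
\begin{equation}\label{eq:Loj}
\lambda-F+cW\le\alpha^{-1}\tau F'+C\tau^{-1}+\mathcal N .
\end{equation}

\emph{Step 3.} Let $D$ be supported in $[s_1,s_2]$. Then
\[
\int_T^{2T}\mathcal N\,\dtau\le CT^{-3/2}\iint_{\{s_1\sqrt T\le s\le s_2\sqrt{2T},\ T/2\le z\le3T\}}|n-n_0|+Ce^{-cT}.
\]
Cover this region by a bounded number of boxes of size $c\sqrt T$, and fix $\eta>0$. By Step 1 there is $\eps_0>0$ such that Proposition \ref{prop:count} applies to these boxes whenever $T$ is large and $\overline W(T)\le\eps_0$. For such $T$, \eqref{eq:unscale} gives
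\begin{equation}\label{eq:N}
\int_T^{2T}\mathcal N\,\dtau\le C\eta\int_{T/4}^{8T}W\,\dtau+Ce^{-cT},
\end{equation}
with $C$ independent of $\eta$. Combining \eqref{eq:slow}, \eqref{eq:Loj} and \eqref{eq:N}, we get $c\overline W(T)\le C\eta\overline W(T)+o(1)$. So for small $\eta$ and large $T$, the bound $\overline W(T)\le\eps_0$ implies $\overline W(T)\le\eps_0/2$. Since $\overline W$ is continuous with lower limit zero, \eqref{eq:N} holds for all $T\ge T_0$.

Let $g=\tau^\alpha/(1+\beta\tau)$ with $\beta>0$. As $\tau g'\le\alpha g$, integration by parts gives
\[
\int_{T_0}^\infty g\,\big(\alpha^{-1}\tau F'-(\lambda-F)\big)\dtau\le\alpha^{-1}T_0^\alpha\lambda .
\]
Multiply \eqref{eq:Loj} by $g$, integrate, and sum \eqref{eq:N} over dyadic $T$. The result is $c\int gW\dtau\le C'+C\eta\int gW\dtau$, with constants independent of $\beta$. The integral is finite because $\overline W$ is bounded. For small $\eta$ we absorb the last term and let $\beta\to0$, which proves \eqref{eq:decay}.

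In particular $\overline W\to0$, so Step 1 gives the convergence of $n$. Also $\int_1^\infty W^{1/2}\dtau<\infty$, so the blow-down is unique by \eqref{eq:Hu}.
\end{proof}

\section{Linear growth of the curvature energy}\label{sec:growth}

In the first three results of this section we assume that the blow-down is a cone, and we put $n_0=2\lambda$. By \eqref{eq:unscale} and \eqref{eq:decay}, for $t,A\ge1$,
\begin{equation}\label{eq:back}
t^{-1/2}\int_{\{s\le A\sqrt t,\ t\le z\le2t\}}\Big(h+\frac{s^2a}{t^2}\Big)\le Ce^{A^2}t^{-3/4}.
\end{equation}
Our aim is the same rate of decay for
\[
\delta(R)=\frac1R\int_{\Sigma\cap P_R}\Big(h+\frac{s^2a}{R^4}\Big).
\]
By \eqref{eq:apriori}, $\delta$ is bounded on $[1,\infty)$. Also $\delta(r)\le(R/r)^5\delta(R)$ for $r\le R$.

\subsection{Gaussian decay away from the axis}
Given a point $(\sigma,z_0)$, put $\Omega(\ell,d)=\{|s-\sigma|+|z-z_0|/\ell\le d\}$.

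\begin{lem}\label{lem:step}
There are $L\ge10$, $\eps>0$ and $C$ with the following property. If $\ell\ge1/\eps$, the set $\Omega=\Omega(\ell,d)$ lies in $\{s\ge4\ell\}$, and $\GG_\ell(\Omega)\le\eps\ell^3$, then
\[
\GG_\ell\big(\Omega(\ell,d-L\ell)\big)\le e^{-1.8L}\int_\Omega w_\ell+C\int_{\Omega\cap\{z\ge z_0\}}w_\ell .
\]
\end{lem}

\begin{proof}
Let $\psi=(d-|s-\sigma|)/\ell-|z-z_0|/\ell^2$, so that $\Omega=\{\psi\ge0\}$. A box $Q$ of size $\ell$ centred in $\{\psi\ge6\}$ has $3Q\subset\Omega$. Given $\eta$, Proposition \ref{prop:count} therefore yields
\begin{equation}\label{eq:stepn}
\iint_{\{\psi\ge6\}}|n-n_0|\le\eta\int_\Omega w_\ell
\end{equation}
for small $\eps$. Use \eqref{eq:energy} with $\phi=\chi(\psi)$. Here $\chi$ vanishes on $(-\infty,6]$, is linear on $[6,7]$, equals $e^{1.9\psi}$ on $[7,L]$, and follows its tangent line after $L$.

Where $\psi\ge7$ and $z<z_0$, we have $\chi'\le1.9\chi$. There $\ell^2$ times the integrand in \eqref{eq:energy} is at least
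\[
\chi'\Big[\frac{a-h}2-\ell\sqrt{ah}+\frac{\ell^2h}{1.9}\Big]\ge c\,\chi'w_\ell
\]
for large $\ell$. It is at least $-Cw_\ell$ where $\psi\le7$, and at least $-C_Lw_\ell$ where $z\ge z_0$. Since $\ell^2|\phi_z|\le C_L$, we obtain
\[
c\,e^{1.9L}\int_{\{\psi\ge L,\ z<z_0\}}w_\ell\le(C+C_L\eta)\int_\Omega w_\ell+C_L\int_{\Omega\cap\{z\ge z_0\}}w_\ell ,
\]
where $c$ and $C$ are absolute constants. Choose $L$ large, then $\eta$ small, and add \eqref{eq:stepn}.
\end{proof}

What matters in the next estimate is that $0.39>\frac14$.

\begin{lem}\label{lem:far}
There are $A_0\ge200$, $\eps_1>0$ and $C_0$ with the following property. If $t\ge1$, $A\ge A_0$, $\sigma=A\sqrt t$ and $\delta(2\sigma)\le\eps_1$, then
\[
t^{-1/2}\int_{\{|s-\sigma|\le\sigma/100,\ |z|\le t\}}\Big(h+\frac{s^2a}{t^2}\Big)\le C_0\,e^{-0.39A^2}\delta(2\sigma)+e^{C_0A^2}t^{-3/4}.
\]
\end{lem}

\begin{proof}
The left side is at most $CA^5$. So we may assume that $t^{3/4}\ge e^{C_1A^2}$, for a constant $C_1$ as large as we please. Put
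\[
z_0=t/100,\qquad\ell_*=2t/\sigma=2\sigma/A^2,\qquad d_0=0.99\,\sigma .
\]
Let $\ell_0$ be the largest number $2^i\ell_*$, $i\ge0$, that is at most $\sigma/(1000L)$. It exists if $A_0$ is large. The set $\Omega_0=\Omega(\ell_0,d_0)$ lies in $\{0.01\sigma\le s\le1.99\sigma,\ |z|\le\sigma^2\}$, so $\int_{\Omega_0}w_{\ell_0}\le C\sigma^3\delta(2\sigma)$. Summing \eqref{eq:back} over dyadic heights between $z_0$ and $\sigma^2$ gives
\[
U:=\int_{\Omega_0\cap\{z\ge z_0\}}w_{\ell_0}\le C\sigma^3e^{400A^2}t^{-3/4}.
\]
For large $C_1$ we then have $\ell_*\ge1/\eps$ and $CU\le\eps\ell_*^3/16$, with the constants of Lemma \ref{lem:step}.

We also have $\GG_{\ell_0}(\Omega_0)\le\eps\ell_0^3$ if $\eps_1$ is small and $C_1$ is large. Indeed, suppose that $\delta(2\sigma)\to0$ and $\sigma\to\infty$. By Lemma \ref{lem:const}, in $\sigma$-coordinates $n$ subconverges on $(0,2)\times(-4,4)$ to a constant, and this constant is $n_0$ by Theorem \ref{thm:decay}.

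Now apply Lemma \ref{lem:step} repeatedly, each time decreasing $d$ by $L\ell$. First take $\ell=\ell_0,\ell_0/2,\dots,2\ell_*$. Then take $\ell=\ell_*$ exactly $k$ times, where $0.45\sigma\le kL\ell_*\le0.46\sigma$. The hypothesis $\GG_\ell\le\eps\ell^3$ is preserved, because $\Omega(\ell,d)$ and $w_\ell$ are increasing in $\ell$ and $e^{-1.8L}\eps\ell^3+CU\le\eps(\ell/2)^3$. At the end $d\ge0.52\sigma$, and
\[
\int_{\Omega(\ell_*,0.52\sigma)}w_{\ell_*}\le Ce^{-1.8kL}\sigma^3\delta(2\sigma)+CU,\qquad1.8kL\ge0.4A^2 .
\]
The set $\Omega(\ell_*,0.52\sigma)$ contains the region in the statement. On that region $h+s^2a/t^2\le C\ell_*^{-2}w_{\ell_*}$. Since $\sigma^3\ell_*^{-2}=\frac14A^5\sqrt t$, the lemma follows.
\end{proof}

\subsection{Truncated expander monotonicity}

\begin{prop}\label{prop:forward}
There is $C$ such that, if $2\le r\le R$ and $\bar\delta:=\sup_{[r,R]}\delta\le\eps_1$, then
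\[
\delta(r)\le\tfrac12\bar\delta+C\delta(R)+Cr^{-3/2}.
\]
\end{prop}

\begin{proof}
Let $A_1\ge A_0+1$ be large, to be fixed below. We write $C'$ for constants that depend on $A_1$. Put $T=(R/10A_1)^2$. If $T\le16r^2$ then $\delta(r)\le C'\delta(R)$, so assume $T>16r^2$.

Let $t=t_0-z$, where $t_0=2r^2$ or $t_0=3r^2$. For $r^2/2\le t\le T$ define $A=A(t)$ by
\[
A^2=A_1^2-\kappa\log\Big(\frac{r^2}t+\frac tT\Big),\qquad\kappa=\frac1{4(C_0+1)} .
\]
Then $A\ge A_0$, $r\le2A\sqrt t\le R$ and $|tA'|\le1/A$, and the higher derivatives of $A$ in $\log t$ are bounded. Since $e^{(C_0+1)A^2}\le C'(t/r^2)^{1/4}$, we have
\begin{equation}\label{eq:sums}
\int_{r^2/2}^Te^{-A^2/10}\,\frac{dt}t\le Ce^{-A_1^2/10},\qquad\int_{r^2/2}^Te^{(C_0+1)A^2}t^{-3/4}\,\frac{dt}t\le C'r^{-3/2}.
\end{equation}

Let $\chi_1$ be a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi_2(t)$ be supported in $[r^2/2,T]$, equal to $1$ on $[r^2,T/2]$, with bounded derivatives in $\log t$. Define
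\[
\Psi=\chi_1\Big(\frac s{\sqrt t}-A(t)\Big)\,\chi_2(t)\int_0^{s/\sqrt t}e^{v^2/4}dv,\qquad\phi=\Psi_s,\quad\xi=-\Psi_z .
\]
Then $\xi_s+\phi_z=0$, so \eqref{eq:FV} becomes $\int_\Sigma(q_1+q_2)=0$, where
\[
q_1=\Big(\frac\xi s-\xi_s\Big)a+(\xi-\phi_s)b+\phi h,\qquad q_2=-\xi_zb+\Big(\frac\xi s-\phi_z\Big)h .
\]
Where both cutoffs equal $1$ we have $\phi=t^{-1/2}e^{s^2/4t}$ and $\xi=-\phi_s$. There
\begin{equation}\label{eq:square}
q_1=t^{-1/2}e^{s^2/4t}\,\Big|\vec H-\frac{y^\perp}{2t}\Big|^2\ge0 .
\end{equation}
The function $\Psi$ is smooth in $(s/\sqrt t,\log t)$ and odd in $s$. Its derivatives in these variables are bounded by polynomials in $A$ times $e^{(A+1)^2/4}$. Therefore, everywhere,
\begin{equation}\label{eq:qbound}
|q_1|+t|q_2|\le Ce^{0.26A^2}\,t^{-1/2}\Big(h+\frac{s^2a}{t^2}\Big).
\end{equation}

We estimate four error terms using \eqref{eq:qbound}.
\begin{itemize}
\item By \eqref{eq:apriori}, the integral of $|q_2|$ over a dyadic range of $t$ is at most $Ce^{A^2}/t$. By \eqref{eq:sums}, $\int|q_2|\le C'r^{-3/2}$.
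\item Where $t\le\frac32r^2$ we have $\frac12r^2\le z\le\frac52r^2$. By \eqref{eq:back}, the integral of $|q_1|$ there is at most $C'r^{-3/2}$.
\item The integral of $|q_1|$ over $\{t\ge T/2\}$ is at most $C'\delta(R)$.
\item There remains the zone $A\le s/\sqrt t\le A+1$, $\frac32r^2\le t\le T/2$, where $|z|\le t$. Its part with $t'/1.001\le t\le t'$ lies in the region of Lemma \ref{lem:far} for the parameters $t'$ and $A(t')$. Summing and using \eqref{eq:sums}, the integral of $|q_1|$ over this zone is at most $Ce^{-A_1^2/10}\bar\delta+C'r^{-3/2}$.
\end{itemize}
Outside the last three regions, $q_1$ vanishes or is given by \eqref{eq:square}. On $P_r$ both cutoffs equal $1$ and $r^2\le t\le4r^2$. Hence
\[
\frac1r\int_{\Sigma\cap P_r}\Big|\vec H-\frac{y^\perp}{2(t_0-z)}\Big|^2\le Ce^{-A_1^2/10}\,\bar\delta+C'\delta(R)+C'r^{-3/2}.
\]
The sum of the integrands for the two values of $t_0$ is at least $c(h+r^{-4}s^2a)$. Fixing $A_1$ large completes the proof.
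\end{proof}

\begin{thm}\label{thm:gap}
If $E(R_j)=o(R_j)$ for some $R_j\to\infty$, then $\Sigma$ is a union of vertical planes.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:cyl} with $p_j=0$ and $r_j=m_j=R_j$. For $t\in(0,1)$ we have $S_j^t=\sqrt t\,M_{tR_j^2}$. So a blow-down $M_\infty$ along $R_j^2$ satisfies $\sqrt t\,M_\infty=\Gamma\times\R$ in $\{s<1\}$ for all such $t$. Letting $t\to0$ shows that $M_\infty$ is stationary, so $x^\perp=-2\vec H=0$ on it. Thus $M_\infty$ and $\Gamma$ are cones, and the results of this section apply. By \eqref{eq:cyl}, $\delta(R_j/2)\to0$.

Let $R=R_j/2$ and $\bar\delta(r)=\sup_{[r,R]}\delta$. If $r\ge2$ and $\bar\delta(r)\le\eps_1$, then Proposition \ref{prop:forward}, applied at each radius in $[r,R]$, gives
\begin{equation}\label{eq:final}
\bar\delta(r)\le2C\big(\delta(R)+r^{-3/2}\big).
\end{equation}
For $j$ large and $r$ above a fixed $r_0$, the right side is at most $\eps_1/2$, and then $\bar\delta(0.9r)\le\eps_1$. Starting from $r=R$, we conclude that \eqref{eq:final} holds on all of $[r_0,R]$. Letting $j\to\infty$ gives
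\[
E(r)\le r\,\delta(r)\le2Cr^{-1/2}\qquad\text{for all }r\ge r_0 .
\]
Since $E$ is nondecreasing, $\vec H=\ee^\perp\equiv0$. So $\Sigma$ is minimal and ruled by vertical lines, and each component is a vertical plane.
\end{proof}

Together with \eqref{eq:apriori}, this proves the first assertion of Theorem (II).

\section{The case of planar wings}\label{sec:wings}

We need one more standard estimate. Let $P$ be a vertical plane through the origin with coordinates $(x_1,z)$, and let $u$ be the component of $x$ normal to $P$. In the linear setting of Remark \ref{rem:linear},
\[
\Delta|u|^2+\langle\nabla z,\nabla|u|^2\rangle=2(a+h).
\]
The adjoint of the operator on the left sends $\chi$ to $\operatorname{tr}_\Sigma D^2\chi+2\langle D\chi,\vec H\rangle-\chi_z-\chi h$. If $\chi$ is the square of a cutoff for a box $Q$ of size $\ell\ge1$, this is at most $C\ell^{-2}$. Hence
\begin{equation}\label{eq:Cacc}
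\int_Q(a+h)\le C\ell^{-2}\int_{2Q}|u|^2 .
\end{equation}
This holds on any open piece of $\Sigma$ whose part over $2Q$ is compact.

\begin{proof}[Proof of Theorem \textup{(I)}]
In both cases we verify the hypothesis of Theorem \ref{thm:gap}.

(a) By a diagonal argument, along a subsequence there are centres $x_j$ and scales $\tau_j$, with $|x_j|^2+\tau_j=o(t_j)$, at which the Gaussian area of $\Sigma+t_j\ee$ tends to $\lambda$. Let $M^j_\tau$ and $F^j$ be the objects of Section \ref{ss:blow} for the translator $\Sigma+(t_j+\tau_j)\ee-x_j$. Then $F^j(\tau_j)\to\lambda$, so
\begin{equation}\label{eq:nodrop}
\int_{\tau_j}^\infty\int_{M^j_\tau}|\Phi|^2\rho\,\dtau\to0 .
\end{equation}
As in Section \ref{ss:blow}, the $M^j_{\theta t_j}$ subconverge to a limit that is independent of $\theta>0$, and they converge as varifolds for almost every $\theta$. Up to a translation of size $o(1)$,
\[
M^j_{\theta t_j}=(\theta t_j)^{-1/2}\big(\Sigma-(\theta-1)t_j\ee\big).
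\]
For $\theta>1$ the limit is therefore $\sqrt{1-1/\theta}\,M_\infty$, where $M_\infty$ is the blow-down along $t_j$. As this does not depend on $\theta$, the limit is a cone. Thus
\[
\int_{1/2}^{3/2}\int_{M^j_{\theta t_j}}|x^\perp|^2\rho\,d\theta\to0 .
\]
By \eqref{eq:nodrop}, the same holds with the mean curvature in place of $x^\perp$. Undoing the scaling gives $E(\frac12\sqrt{t_j})=o(\sqrt{t_j})$.

(b) Adding constants to the $u_i$, we may assume that each half-plane has the form $\{x_1>c_i\}$ in its own plane through the axis. Fix $\theta\in(0,1)$ and let $R\to\infty$. Consider the part of the $i$th graph over $\{\theta R\le x_1\le3R,\ |z|\le3R^2\}$. By \eqref{eq:Cacc} and \eqref{eq:apriori}, the integral of $a+h$ over it is $o(R^3)$. On this part $s=x_1+o(R)$ and $\partial_s=Dx_1+o(1)$, so the same bound holds with the radial $a$. By \eqref{eq:J}, its area measure projects to Lebesgue measure up to an error of mass $o(R^3)$.

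The rest of $\Sigma\cap\{s\le2R,\ |z|\le2R^2\}$ lies in $\{s\le2\theta R\}$ and has area at most $C\theta R^3$. Since $\theta$ is arbitrary, on this whole region $\int a=o(R^3)$, and $\mu^R$ converges weakly to a constant multiple of $\LL$.

Let $\phi=\zeta(s/R,z/R^2)\ge0$ be a cutoff for $P_R$ supported in this region. Then $\int_\Sigma\phi_z=o(R)$. By \eqref{eq:FV}, \eqref{eq:apriori} and the Cauchy--Schwarz inequality,
\[
E(R)\le\int_\Sigma\phi h=\int_\Sigma(\phi_sb+\phi_zh-\phi_z)=o(R).\qedhere
\]
\end{proof}

\section{Translators with a planar blow-down}\label{sec:planar}

In this section $P$, $x_1$ and $u$ are as in Section \ref{sec:wings}, and $a,b,n,J$ refer to the linear setting.

\begin{thm}\label{thm:slab}
If some blow-down of $\Sigma$ is the plane $P$ with multiplicity $k$, then $|u|$ is bounded on $\Sigma$.
\end{thm}

\begin{proof}
\emph{Step 1: slow growth.} Let $I(\tau)=\int_{M_\tau}|u|^2\rho$. The function $|u|$ is convex, so it is a subsolution of the heat equation along the flow. For $p\in\Sigma$ and $\tau=1+|p|^2$, the weighted monotonicity formula and the Cauchy--Schwarz inequality give
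\begin{equation}\label{eq:pointwise}
|u(p)|\le\sqrt\tau\int_{M_\tau}|u|\,\rho\big(x-\tau^{-1/2}p\big)\le C\sqrt{\tau I(\tau)} .
\end{equation}
By Theorem \ref{thm:decay}, $I\to0$. By \eqref{eq:Hu}, $\tau I'\ge-2\sqrt{IW}$. So \eqref{eq:decay} gives $I\le C\tau^{-0.99}$, and therefore
\begin{equation}\label{eq:height}
|u|\le C(1+|x_1|+|z|)^{0.01}\quad\text{on }\Sigma .
\end{equation}

\emph{Step 2: counting sheets in a wide region.} Let $G=\{z\ge z_1,\ |x_1|\le z^{0.6}\}$, with $z_1$ large. Let $Q$ be the box of size $\ell=\frac14\sqrt{z_0}$ centred at $(x_0,z_0)\in G$. We claim that $\GG_\ell(3Q)=o(\ell^3)$ uniformly as $z_0\to\infty$, where now $n_0=k$.

By \eqref{eq:Cacc}, \eqref{eq:height} and \eqref{eq:apriori},
\begin{equation}\label{eq:tilt}
\ell^{-3}\int_{6Q}a\le Cz_0^{-0.98},\qquad\ell^{-1}\int_{6Q}h\le C .
\end{equation}
Use $\ell$-coordinates centred at $(x_0,z_0)$, and fix a test function $\zeta$ supported in $6Q$. If $x_0=0$, then $\int\zeta\,d\mu^\ell\to k\iint\zeta$, because the blow-down is $P$ with multiplicity $k$. By \eqref{eq:FV} with $(\xi,\phi)=(\ell\zeta,0)$ and \eqref{eq:tilt}, the derivative of $\int\zeta\,d\mu^\ell$ with respect to $x_0/\ell$ is $O(z_0^{-0.49})$. Since $|x_0|/\ell\le4z_0^{0.1}$, we get $\mu^\ell\to k\LL$ weakly on $6Q$, uniformly in $x_0$. Now \eqref{eq:FV} with $(\xi,\phi)=(0,\ell^2\zeta)$ gives $\ell^{-1}\int\zeta h\to0$. So $\omega^\ell(5Q)\to0$, and Lemma \ref{lem:const} proves the claim.

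\emph{Step 3: the tilt is integrable.} Fix a small $\eta$, and take $z_1$ so large that Proposition \ref{prop:count} applies to all the boxes of Step 2. For $z_1<T<S$ let
\[
\phi=g(z)\Big(1+\frac{|x_1|}{200\sqrt z}\Big)^{-100},\qquad g=\min\big\{z,\ T^{3/4}z^{1/4},\ T^{3/4}S^{17/4}z^{-4}\big\}
\]
for $z\ge z_1$, and let $g$ decrease linearly to zero at $z_1/2$. By the area bounds, $\phi$ and $D\phi$ are integrable over $\Sigma$ and over $P$, so \eqref{eq:energy} holds. The contribution of the complement of $G$ is bounded independently of $S$ and $T$.

On $G$ we have $|\phi_{x_1}|\le\phi/(2\sqrt z)$ and $|\phi_z|\le C\phi/z$. For $z\le S$ we also have $\phi_z\ge\phi/4z$. There the integrand of \eqref{eq:energy} is at least
\[
\phi\Big[\frac a{8z}-\frac{\sqrt{ah}}{2\sqrt z}+\Big(1-\frac Cz\Big)h\Big]\ge c\,\phi\Big(\frac az+h\Big).
\]
For $z>S$ the same lower bound holds after subtracting $C\phi a/z$. The weight varies by a bounded factor on each $3Q$. Proposition \ref{prop:count} therefore gives
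\[
c\int_G\phi\Big(\frac az+h\Big)\le C(z_1)+C\eta\int_G\phi\Big(\frac az+h\Big)+C\int_{G\cap\{z>S\}}\frac{\phi a}z ,
\]
with absolute constants $c$ and $C$. We absorb the term containing $\eta$. By \eqref{eq:tilt}, the last term is $O(T^{3/4}S^{-0.23})$. Let $S\to\infty$ and then $T\to\infty$. As the weight below is integrable outside $G$, we obtain
\begin{equation}\label{eq:integrable}
\int_{\{z\ge1\}}\Big(1+\frac{|x_1|}{\sqrt z}\Big)^{-100}(a+h)<\infty .
\end{equation}

\emph{Step 4.} Combining \eqref{eq:Hu} for $g=|u|^2$ with \eqref{eq:GFV} for $V=u$ gives
\[
(\tau I)'=\int_{M_\tau}\big(|u|^2|\Phi|^2+2(a+h)\big)\rho .
\]
By \eqref{eq:height}, $|u|^2\le C\tau^{-0.98}$ on $M_\tau\cap\{|x|\le\sqrt\tau\}$, and the rest of $M_\tau$ contributes an exponentially small amount. So the first term is integrable in $\tau$, by \eqref{eq:decay}. For the second term,
\[
\int_1^\infty\!\!\int_{M_\tau}(a+h)\rho\,d\tau=\int_\Sigma(a+h)\int_1^\infty\frac{e^{-|x-\tau\ee|^2/4\tau}}{4\pi\tau}\,d\tau\le C\int_\Sigma(a+h)\,e^{(z-|x|)/2}.
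\]
Here we used that the inner integral is bounded, and is at most $\frac1{2\pi}e^{z/2}K_0(|x|/2)$, where $K_0$ is the modified Bessel function. For $z\ge1$, the factor $e^{(z-|x|)/2}$ is at most a constant times the weight in \eqref{eq:integrable}. For $z\le1$ it decays exponentially in $|x|$. Hence $\tau I$ is bounded, and \eqref{eq:pointwise} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textup{(III)}]
Part (1) is Theorem \ref{thm:slab}, since blow-downs are vertical and a shrinking plane contains the origin.

Suppose that $\Sigma\subset\R^3$ is embedded and of finite genus. By Ilmanen's theorem \cite{IlmS}, a blow-down is a smooth embedded shrinker with multiplicity; see also \cite{SW}. It is invariant under vertical translations, so by \cite{AL} it is a plane or the round cylinder. Part (1) now gives:
\begin{equation}\label{eq:dich}
\text{$\Sigma$ is collapsed, or its blow-down is a multiple of the round cylinder.}
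\end{equation}
Assume that $\lambda<3$. By \cite[Theorem (III)]{GMM3}, a complete, connected, embedded, collapsed translator of finite genus with $\lambda<3$ is a vertical plane, a possibly tilted grim reaper cylinder, or a $\Delta$-wing. In the other case the multiplicity is one, because the cylinder has entropy $\sqrt{2\pi/e}>\frac32$. A translator in $\R^3$ whose blow-down is the multiplicity-one cylinder is the bowl soliton \cite{He,CHH}.
\end{proof}

The following was conjectured in the introduction of \cite{GMM1}.

\begin{cor}\label{cor:graphs}
Let $\Sigma\subset\R^3$ be a complete connected translator of finite entropy that is a graph in some direction $v$. Unless $\Sigma$ is a plane or the bowl soliton, its domain lies in a strip.
\end{cor}

\begin{proof}
A graph is embedded and has genus zero, so \eqref{eq:dich} applies. Suppose that $\Sigma$ lies in a slab. If $v$ is parallel to the slab, the domain lies in a strip. If it is not, $\Sigma$ is a plane, as shown in \cite[Section 3]{GMM1}.

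Suppose instead that the blow-down is a multiple of the cylinder. Projection along $v$ is injective on $M_\tau$, so it maps $|v^\perp|\,dA$ to a measure at most $\LL$. This property passes to varifold limits, and it fails for the cylinder unless $v$ is vertical. The bowl is the only complete vertical translating graph that does not lie in a slab \cite{HIMW}.
\end{proof}

\begin{proof}[End of the proof of Theorem \textup{(II)}]
Let $\Sigma$ be connected, collapsed and not a plane, with $|u|$ bounded. Use $R$-coordinates along any sequence $R\to\infty$. On bounded sets, \eqref{eq:Cacc} and \eqref{eq:apriori} give $R^{-3}\int a=O(R^{-2})$ and $R^{-1}\int h=O(1)$. So in the decomposition \eqref{eq:div} we have $X\to0$, while $Y$ stays bounded. More precisely, for test functions $\zeta$,
\[
\int\zeta_{x_1}\,d\mu^R\to0,\qquad\int\zeta_z\,d\mu^R+\frac1R\int_\Sigma\zeta h\to0 .
\]
By Lemma \ref{lem:const}, $n$ subconverges in $L^1_{\rm loc}$. The limit is a nondecreasing integer-valued function $k(z)$, and the images of $R^{-1}h\,dA$ converge to $dx_1\,dk(z)$.

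The projection of $\Sigma$ to $P$ is proper, so it has a degree modulo $2$. Hence the jumps of $k$ are even. By Theorem \ref{thm:gap}, $E(\theta R)\ge c\theta R$ for each $\theta>0$ and large $R$, so $k$ jumps at $0$. Therefore $\liminf E(R)/R\ge2\cdot2=4$.

Finally, the squared curvature of the grim reaper curve has integral $2$, so $E(R)/R\to4$ for the grim reaper cylinder.
\end{proof}

\end{document}
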